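\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand\E{\mathbb{E}}
\newcommand\F{\mathcal{F}}
\newcommand\gb{\overline{g}}
\newcommand\Wb{\overline{W}}

\begin{document}

\title{Minimax-Regret Mechanisms for Combinatorial Auctions and Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller knows a set of possible valuations for each bidder and has no prior. She minimizes her worst-case regret, the gap between the efficient surplus and her profit. For heterogeneous goods, exact solutions have been known when bidders are additive and their values range over boxes.

We solve the problem for general combinatorial auctions, with substitutes, complements and asymmetric bidders. The sets of valuations need only be compact and closed under scaling and restriction. The minimax regret is $1/e$ of the largest possible surplus, and a VCG auction with randomly scaled bundle reserves attains it. No Bayesian mechanism does better. More generally, we consider markets in which each trade needs $d$ privately informed parties, any of whom can cancel its gain. There the fraction is $d^{-1/(d-1)}$; in particular, it is $1/2$ for a platform running an assignment market. The same family of mechanisms maximizes worst-case expected profit when the expected surplus is known.
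\end{abstract}

\section{Introduction}

Few exactly optimal mechanisms are known for selling several goods to several bidders. One case has been solved under the criterion of minimax regret. A monopolist who knows only that her buyer's value lies in $[0,b]$ should post the price $rb$, where $r$ has density $1/r$ on $[1/e,1]$, and her regret is then $b/e$ \citep{BS}. With many goods and additive bidders whose values range over boxes, she should sell each good in a separate second-price auction with a random reserve \citep{KKR,Zhang}.

That solution works by splitting the problem across goods. The split is unavailable when a bidder wants only one good, wants a package, or has a bound on her total value. It is also unavailable to a platform that has to buy the goods from privately informed owners. This paper finds exact solutions in all of these cases.

We describe a market as a family of \emph{contracts}. A contract may give a bundle to a bidder, match a buyer with a seller, or link the members of a supply chain. The optimal mechanism is a \emph{random margin mechanism}. A single random draw sets a required margin for every contract, as a fraction of the largest gain that the contract could generate. A weighted VCG mechanism is then run on the gains net of these margins. Under the two conditions of Section~\ref{model}, the minimax regret is
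\[
\max_{A\text{ feasible}}\ \sum_{c\in A} d_c^{-1/(d_c-1)}\,\gb_c .
\]
Here $\gb_c$ is the largest possible gain from contract $c$ and $d_c$ is its number of parties. For $d_c=1$ the coefficient is $1/e$.

To see why one draw suffices, consider an auction. Let $v(A)$ be the surplus of allocation $A$, let $b(A)$ be its largest possible surplus, and put $G(r)=\max_A\{v(A)-rb(A)\}$. At multiplier $r$ the winners pay at least $rb(A)=-rG'(r)$. Averaging against the density $1/r$ gives revenue at least $G(1/e)$, and $G(1/e)$ falls short of the efficient surplus by at most $\max_A b(A)/e$. The winning allocation may change completely as $r$ moves, but the argument never has to follow it.

When a contract has several parties, each can earn the whole net gain as an information rent. We offset this by letting the VCG weights grow with the draw. For the matching lower bound, we construct a distribution under which rents exhaust the gain from each contract, except when all its parties have their best types.

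\subsection{Relation to literature}

\cite{BS} solve the case of one buyer and one good, and \cite{KRK} that of one additive buyer. The closest results are those of \cite{KKR} and \cite{Zhang} for several additive bidders. With bidder-specific bounds $b_{ij}$, the regret is $\sum_j\max_i b_{ij}/e$, which is the additive case of Corollary~\ref{cor}. \cite{ABB} treat one good under several restrictions on the joint distribution, and the recent preprint \cite{MU} concerns identical units. To our knowledge, the problem has been open for non-additive valuations over heterogeneous goods, for general downward-closed constraints, and for matching markets with more than one trade.

For one buyer and one seller, our mechanism is a double auction with a random spread, a format proposed by \cite{ZhangDA} for maxmin profit. Each realization of the mechanism is an affine maximizer \citep{Roberts}. \cite{LS} randomize over such mechanisms to obtain logarithmic approximations to revenue, and \cite{BPS} use randomly discounted side information in VCG payments. Our contribution is the exact optimum.

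The lower bound sums incentive constraints with suitable multipliers, as in the duality approach of \cite{CDW}. The beliefs that extend it to Bayesian mechanisms are those of \cite{CE}. In Section~\ref{mean} we certify a worst-case expectation by an affine lower bound on profit, the device used for mean constraints by \cite{Carrasco} and \cite{Suz}.

\subsection{Organization of the paper}

Section~\ref{model} contains the model and the main theorem. Section~\ref{prep} supplies the ingredients of the lower bound, and Section~\ref{proof} proves the theorem. Section~\ref{explicit} applies it to specific markets, Section~\ref{ext} gives extensions, and Section~\ref{concl} lists what remains open. Two routine proofs are in the Appendix.

\section{Model}\label{model}

There are finitely many agents and a finite set $C$ of contracts. Contract $c$ has a nonempty set $N(c)$ of parties, a size $d_c=|N(c)|$, and a known cost $\kappa_c$ to the designer. The feasible outcomes form a family $\F$ of subsets of $C$ that contains $\emptyset$ and is closed under taking subsets. In a feasible outcome, each agent is party to at most one contract. This does not limit what an agent can receive, since a contract may specify any bundle.

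Agent $i$ privately knows her value $v_{ic}\in\mathbb{R}$ for each contract $c$ with $i\in N(c)$. Her type $v_i=(v_{ic})_c$ lies in a known nonempty compact set $\Theta_i$. We write $v_i(A)$ for the value of her contract in $A$, with $v_i(A)=0$ if she has none. Utilities are quasilinear. Define
\[
g_c(v)=\sum_{i\in N(c)}v_{ic}-\kappa_c,\qquad g(A;v)=\sum_{c\in A}g_c(v),\qquad W(v)=\max_{A\in\F}g(A;v).
\]
Let $\gb_c$ be the maximum of $g_c$ over $\Theta=\prod_i\Theta_i$. Let $C^+=\{c:\gb_c>0\}$, and let $\F^+$ consist of the members of $\F$ contained in $C^+$. The maximum defining $W(v)$ is attained in $\F^+$. Since the contracts in an outcome have disjoint parties, the largest possible surplus is
\[
\Wb:=\max_{v\in\Theta}W(v)=\max_{A\in\F^+}\sum_{c\in A}\gb_c .
\]

A mechanism maps reports to a lottery over outcomes and payments. It is \emph{admissible} if truthful reporting is a dominant strategy and gives nonnegative utility at every profile, both in expectation over the lottery. Its profit $\pi(v)$ is the expected sum of payments less contract costs. For $\lambda>0$, the designer's problem is
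\begin{equation}\label{problem}
\inf_{\text{admissible mechanisms}}\ \sup_{v\in\Theta}\ \{\lambda W(v)-\pi(v)\}.
\end{equation}
Minimax regret is the case $\lambda=1$. The inner supremum is unchanged if it is taken over all joint distributions of types.

The lower bound applies to a wider class of mechanisms. A \emph{finite type space} consists of finite sets $T_i\subseteq\Theta_i$ and, for each type in $T_i$, a belief over $T_{-i}$. A mechanism on it is \emph{Bayesian feasible} if truthful reporting is a Bayesian equilibrium with nonnegative interim utilities. An admissible mechanism is Bayesian feasible for all beliefs. By the revelation principle, the class also covers every equilibrium of every game in which agents can opt out.

We use two conditions on the market.

\begin{definition}\label{consistent}
The market is \emph{size-consistent} if any two contracts in $C^+$ with a common party have the same size.
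\end{definition}

This holds in every auction, where all sizes are one, and in every two-sided matching market, where all sizes are two. The second condition says that any feasible set of contracts can be the only source of gains, and that each party can then reduce the gain from her contract to zero.

\begin{definition}\label{rich}
The market is \emph{rich} if for every $M\in\F^+$ there are a profile $v^0\in\Theta$ and functions $x_c:\F\to[0,1]$ and $y_i:\F\to\mathbb{R}$, for $c\in M$ and $i\in N(c)$, such that:
\begin{enumerate}
\item for every $w\in[0,1]$, the valuation $A\mapsto v_i^0(A)-wy_i(A)$ is that of a type in $\Theta_i$;
\item $y_i(A)\geq \gb_c x_c(A)$ and $g(A;v^0)\leq\sum_{c\in M}\gb_cx_c(A)$ for all $A\in\F$;
\item $x_c(M)=1$, and the inequalities in condition 2 are equalities at $A=M$.
\end{enumerate}
\end{definition}

Section~\ref{explicit} verifies richness for combinatorial auctions and assignment markets, among others.

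Fix $\lambda>0$. For an integer $d\geq1$ and $t\in[0,1]$, define the weight and the margin rate
\[
a_d(t)=\lambda+(d-1)t,\qquad
r_d(t)=\begin{cases}
e^{(t-1)/\lambda}, & d=1,\\[2pt]
\bigl(a_d(t)/a_d(1)\bigr)^{1/(d-1)}, & d\geq2,
\end{cases}
\]
and put $\rho_d=r_d(0)\in(0,1)$. Direct calculation gives
\begin{equation}\label{ode}
a_d(t)\,r_d'(t)=r_d(t),\qquad r_d(1)=1,\qquad \int_{\rho_d}^1z^{-d}\,dz=\frac1\lambda .
\end{equation}
When $\lambda=1$, we have $\rho_1=1/e$ and $\rho_d=d^{-1/(d-1)}$ for $d\geq 2$.

\begin{definition}\label{mech}
The \emph{random margin mechanism} draws $t$ uniformly from $[0,1]$. Given reports $v$, it selects an outcome $A_t\in\F^+$ that maximizes
\[
\Psi_t(A;v)=\sum_{c\in A}a_{d_c}(t)\bigl(g_c(v)-r_{d_c}(t)\gb_c\bigr),
\]
breaking ties in a fixed order. Let $G(t)$ be the maximum, and let $G_{-i}(t)$ be the maximum over outcomes in which $i$ has no contract. A party $i$ to a contract $c\in A_t$ pays
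\[
v_{ic}-\frac{G(t)-G_{-i}(t)}{a_{d_c}(t)} .
\]
All other agents pay nothing.
\end{definition}

\begin{theorem}\label{main}
Let $\lambda>0$ and
\[
R^*=\lambda\max_{A\in\F^+}\sum_{c\in A}\rho_{d_c}\gb_c .
\]
\begin{enumerate}
\item In a size-consistent market, the random margin mechanism is dominant-strategy truthful and individually rational for every draw $t$. It satisfies $\pi(v)\geq\lambda W(v)-R^*$ for all $v\in\Theta$.
\item In a rich market, for every $\varepsilon>0$ there are a finite type space and a distribution $\mu$ on it such that every Bayesian feasible mechanism has $\E_\mu[\lambda W-\pi]\geq R^*-\varepsilon$. If all contracts have size one, then $\mu$ is a product distribution and is the agents' common prior.
\end{enumerate}
Hence, in a rich and size-consistent market, the value of \eqref{problem} is $R^*$ and the random margin mechanism attains it.
\end{theorem}

\section{Preparations for the proof: duality}\label{prep}

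Suppose that the market is rich. Fix $M\in\F^+$, the objects of Definition~\ref{rich}, a positive integer $K$, and integers $0\leq m_c<K$ for $c\in M$. Give each party $i$ to $c\in M$ the types
\[
v_i^0-\frac{k_i}{K}\,y_i,\qquad k_i\in\{0,1,\ldots,m_c\}.
\]
Every other agent has the single type $v_i^0$. We index profiles by $k$ and let $\mu$ be a distribution over them.

For a party $i$ and $0\leq\ell\leq m_c$, put
\[
Q_i^\ell(k_{-i})=\sum_{j\leq\ell}\mu(j,k_{-i}),\qquad Q_i^{-1}=0 .
\]
Assume that $\mu(0)>0$, and give type $\ell$ the belief proportional to $Q_i^\ell$. Agents with a single type have belief $\mu$. If types are independent under $\mu$, these are the conditional beliefs derived from $\mu$.

For a mechanism on this type space, let $u_i(k)$ be the expected utility of $i$ at the truthful profile $k$. Let $X_c(k)$ be the expectation of $x_c(A)$ at that profile.

\begin{lemma}\label{rents}
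In a Bayesian feasible mechanism, every party $i$ to $c\in M$ satisfies
\[
\sum_k\mu(k)u_i(k)\ \geq\ \frac{\gb_c}{K}\sum_k X_c(k)\sum_{j<k_i}\mu(j,k_{-i}).
\]
Every other agent satisfies $\sum_k\mu(k)u_i(k)\geq0$.
\end{lemma}

\begin{proof}
Type $\ell$ values each outcome $A$ more than type $\ell+1$ does, by $y_i(A)/K\geq\gb_cx_c(A)/K$. For $\ell<m_c$, she does not gain by reporting $\ell+1$. Therefore
\[
\sum_{k_{-i}}Q_i^\ell(k_{-i})\bigl[u_i(\ell,k_{-i})-u_i(\ell+1,k_{-i})\bigr]
\geq\frac{\gb_c}{K}\sum_{k_{-i}}Q_i^\ell(k_{-i})X_c(\ell+1,k_{-i}).
\]
Participation of type $m_c$ gives $\sum_{k_{-i}}Q_i^{m_c}(k_{-i})u_i(m_c,k_{-i})\geq0$. Add all these inequalities. On the left, the coefficient of $u_i(\ell,k_{-i})$ is $Q_i^\ell(k_{-i})-Q_i^{\ell-1}(k_{-i})=\mu(\ell,k_{-i})$, which proves the first claim. The second claim is the participation constraint.
\end{proof}

The next lemma gives, for one contract, a distribution under which these rents cancel the gain. Write $|k|$ for the sum of the coordinates of $k$, and define
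\begin{equation}\label{h}
h_d(\rho)=\int_0^1\min\{1,(\rho/z)^d\}\,dz=\rho+\rho^d\int_\rho^1z^{-d}\,dz .
\end{equation}

\begin{lemma}\label{balance}
Fix $d\geq1$ and $\rho\in(0,1)$, and let $m=\lfloor(1-\rho)K\rfloor$. There is a distribution $\nu$ on $\{k\in\mathbb{Z}_+^d:|k|\leq m\}$ with $\nu(0)>0$ such that
\begin{equation}\label{bal}
(K-|k|)\,\nu(k)=\sum_{i=1}^d\sum_{j<k_i}\nu(j,k_{-i})\qquad\text{whenever }1\leq|k|\leq m .
\end{equation}
As $K\to\infty$, we have $\nu(0)\to\rho^d$ and $\E_\nu[1-|k|/K]\to h_d(\rho)$.
\end{lemma}

\begin{proof}
Since $m<K$, equation \eqref{bal} determines $\nu$ from $\nu(0)$ by induction on $|k|$, and all values are positive if $\nu(0)$ is. Choose $\nu(0)$ so that the total mass is one.

Let $F_s=\nu(|k|\leq s)$, and sum \eqref{bal} over all $k$ with $|k|=s$. For each $i$, a point $k'$ with $|k'|<s$ reaches exactly one such $k$ by an increase of coordinate $i$. Hence
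\[
(K-s)(F_s-F_{s-1})=dF_{s-1}.
\]
Together with $F_m=1$, this yields
\[
F_s=\prod_{j=s+1}^m\Bigl(1+\frac d{K-j}\Bigr)^{-1}.
\]
Every denominator $K-j$ is at least $\rho K$. Thus, uniformly in $0\leq s\leq m$,
\[
\ln F_s=-d\int_{s/K}^{1-\rho}\frac{du}{1-u}+O(1/K)=d\ln\frac{\rho}{1-s/K}+O(1/K).
\]
Setting $s=0$ gives the first limit. For each $z\in(0,1)$, the probability that $1-|k|/K\geq z$ tends to $\min\{1,(\rho/z)^d\}$. Integrating over $z$ gives the second limit.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\textbf{Step 1. Incentives.} Fix $t$ and an agent $i$. If $i$ is party to no contract in $C^+$, there is nothing to prove. Otherwise, by size-consistency, all her contracts in $C^+$ have the same weight $a>0$. Suppose that her type is $v_i$, that the others report $v_{-i}$, and that her report leads to outcome $A$. Her utility is
\[
\frac{\Psi_t(A;v)-G_{-i}(t)}{a}.
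\]
The formula also holds when she has no contract in $A$, since then $\Psi_t(A;v)=G_{-i}(t)$. The term $G_{-i}(t)$ does not depend on her report, and truthful reporting maximizes the first term. So truthful reporting is dominant, and it gives utility $(G(t)-G_{-i}(t))/a\geq0$.

\medskip
\textbf{Step 2. The profit guarantee.}

\begin{proposition}\label{guarantee}
In a size-consistent market, the random margin mechanism satisfies
\[
\pi(v)\geq\lambda\max_{A\in\F^+}\sum_{c\in A}\bigl(g_c(v)-\rho_{d_c}\gb_c\bigr)\qquad\text{for all }v\in\Theta .
\]
\end{proposition}

\begin{proof}
Fix $v$ and write $\sigma_c(t)=g_c(v)-r_{d_c}(t)\gb_c$. Let $c\in A_t$. The outcome $A_t\setminus\{c\}$ is feasible and gives no contract to any $i\in N(c)$. Hence
\[
G(t)\geq G_{-i}(t)\geq G(t)-a_{d_c}(t)\sigma_c(t).
\]
It follows that $\sigma_c(t)\geq0$ and that each party to $c$ has utility at most $\sigma_c(t)$. Profit is surplus less utilities, so the profit at draw $t$ satisfies
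\begin{equation}\label{profit}
\pi_t\geq\sum_{c\in A_t}\bigl[g_c(v)-d_c\sigma_c(t)\bigr]
=\sum_{c\in A_t}\bigl[r_{d_c}(t)\gb_c-(d_c-1)\sigma_c(t)\bigr].
\end{equation}
By \eqref{ode},
\[
\frac{d}{dt}\bigl[a_{d_c}(t)\sigma_c(t)\bigr]=(d_c-1)\sigma_c(t)-r_{d_c}(t)\gb_c .
\]
Thus the right side of \eqref{profit} equals $-\partial_t\Psi_t(A;v)$ evaluated at $A=A_t$.

The function $G$ is a maximum of finitely many continuously differentiable functions, so it is Lipschitz. Let $t\in(0,1)$ be a point of differentiability. The function $s\mapsto G(s)-\Psi_s(A_t;v)$ is nonnegative and vanishes at $s=t$, so its derivative there is zero. Therefore $\pi_t\geq-G'(t)$ for almost every $t$, and
\[
\pi(v)=\int_0^1\pi_t\,dt\geq G(0)-G(1).
\]
Since $g_c(v)\leq\gb_c$ and $r_d(1)=1$, we have $G(1)=0$. Finally, $G(0)$ is the expression in the statement.
\end{proof}

Evaluate the maximum in Proposition~\ref{guarantee} at an efficient outcome in $\F^+$. This gives $\pi(v)\geq\lambda W(v)-R^*$ and proves part 1.

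\medskip
\textbf{Step 3. The lower bound.}

\begin{proposition}\label{hard}
Let the market be rich, let $M\in\F^+$, and choose $\theta_c\in(0,1)$ for each $c\in M$. For every $K$ there are a finite type space and a distribution $\mu$ on it such that every Bayesian feasible mechanism satisfies
\[
\E_\mu W\geq\sum_{c\in M}\gb_c\,h_{d_c}(\theta_c)-o(1),\qquad
\E_\mu\pi\leq\sum_{c\in M}\gb_c\,\theta_c^{d_c}+o(1).
\]
The error terms vanish as $K\to\infty$ and do not depend on the mechanism.
\end{proposition}

\begin{proof}
For each $c\in M$, take $m_c$ and $\nu_c$ from Lemma~\ref{balance} with $d=d_c$ and $\rho=\theta_c$. Extend $\nu_c$ by zero to $\{0,\ldots,m_c\}^{N(c)}$. Write $k^c=(k_i)_{i\in N(c)}$ and set $\mu(k)=\prod_{c\in M}\nu_c(k^c)$. Use the type space of Section~\ref{prep}.

By Definition~\ref{rich}, the surplus of outcome $A$ at profile $k$ is
\[
g(A;v^0)-\sum_i\frac{k_i}{K}\,y_i(A)\ \leq\ \sum_{c\in M}\gb_c\,x_c(A)\Bigl(1-\frac{|k^c|}K\Bigr),
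\]
with equality at $A=M$. The case $A=M$ and Lemma~\ref{balance} give the bound on $\E_\mu W$.

To bound profit, subtract the rents of Lemma~\ref{rents} from this bound on surplus:
\[
\E_\mu\pi\leq\sum_{c\in M}\frac{\gb_c}K\sum_kX_c(k)\,B_c(k^c)\prod_{f\in M\setminus\{c\}}\nu_f(k^f),
\]
where
\[
B_c(k^c)=(K-|k^c|)\,\nu_c(k^c)-\sum_{i\in N(c)}\sum_{j<k_i}\nu_c(j,k^c_{-i}).
\]
We have $B_c(0)=K\nu_c(0)$. If $1\leq|k^c|\leq m_c$, then $B_c(k^c)=0$ by \eqref{bal}. If $|k^c|>m_c$, then $\nu_c(k^c)=0$ and so $B_c(k^c)\leq0$. Since $0\leq X_c\leq1$, we obtain $\E_\mu\pi\leq\sum_{c\in M}\gb_c\nu_c(0)$. Lemma~\ref{balance} completes the proof.
\end{proof}

Take $M$ attaining the maximum in $R^*$, and take $\theta_c=\rho_{d_c}$. By \eqref{ode} and \eqref{h},
\[
\lambda h_d(\rho_d)-\rho_d^d=\lambda\rho_d .
\]
Proposition~\ref{hard} therefore gives $\E_\mu[\lambda W-\pi]\geq R^*-o(1)$. When all contracts have size one, types are independent under $\mu$, so $\mu$ is a common prior. This proves part 2 and the theorem. \qed

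\section{Explicit solutions}\label{explicit}

\begin{proposition}\label{examples}
The following markets are rich.
\begin{enumerate}
\item \emph{Combinatorial auctions.} A contract gives a bundle to one bidder at no cost. Each $\Theta_i$ is a compact set of monotone valuations with $v(\emptyset)=0$. Whenever $v\in\Theta_i$, so is $T\mapsto\alpha v(T\cap S)$, for every bundle $S$ and every $\alpha\in[0,1]$.
\item \emph{Single-parameter auctions.} Bidder $i$ has a value in $[0,b_i]$ for being served. Service is costless, and the sets that can be served form any downward-closed family.
\item \emph{Assignment markets.} Each seller $j$ owns one good and has a cost in $[\underline s_j,\overline s_j]$. Each buyer $i$ wants one good and has a vector of values in $\prod_j[0,b_{ij}]$. Here $\underline s_j\geq0$ and $\overline s_j\geq\max_ib_{ij}$.
\item \emph{Multilateral contracts.} Each $\Theta_i$ is a box $\prod_c[l_{ic},b_{ic}]$ with $b_{ic}-l_{ic}\geq\gb_c$.
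\end{enumerate}
\end{proposition}

\begin{proof}
See the Appendix.
\end{proof}

The first case includes all monotone valuations below any given bundle-by-bundle bounds. It also includes the unit-demand, gross substitutes, submodular or subadditive valuations below such bounds, and additive valuations drawn from any compact downward-closed subset of the nonnegative orthant. Different bidders may belong to different classes. The first three cases are size-consistent, so Theorem~\ref{main} with $\lambda=1$ gives the following.

\begin{corollary}\label{cor}
In the auctions of Proposition~\ref{examples}, the minimax regret is $\Wb/e$. An optimal mechanism draws $r$ with density $1/r$ on $[1/e,1]$ and runs VCG as though giving $S$ to bidder $i$ cost the seller $r\max_{v\in\Theta_i}v(S)$.

In the assignment market, the minimax regret is $\Wb/2$. An optimal mechanism draws $r$ uniformly from $[1/2,1]$ and runs VCG as though matching $i$ with $j$ cost the platform $r(b_{ij}-\underline s_j)$, using only pairs with $b_{ij}>\underline s_j$.
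\end{corollary}

The reserves have to be attached to bundles. Consider one additive bidder whose values for $q\geq3$ goods sum to at most one. The optimal mechanism for the enclosing box $[0,1]^q$ prices every good at $1/e$ or more. At the profile $(1/q,\ldots,1/q)$ it sells nothing and has regret one. Corollary~\ref{cor} gives every nonempty bundle the same reserve $r$ and has regret $1/e$.

\section{Extensions}\label{ext}

\subsection{Known expected surplus}\label{mean}

Suppose that the designer knows that $\E W\geq\omega$ and maximizes worst-case expected profit over all joint distributions with this property.

\begin{theorem}\label{maxmin}
Let the market be rich, let all contracts have size $d$, and let $0<\omega<\Wb$. Define $\rho\in(0,1)$ by $h_d(\rho)=\omega/\Wb$. The best guarantee of an admissible mechanism is $\rho^d\,\Wb$. The random margin mechanism with $1/\lambda=\int_\rho^1z^{-d}dz$ attains it.
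\end{theorem}

\begin{proof}
By \eqref{h}, $h_d$ increases continuously and strictly from $0$ to $1$, so $\rho$ is well defined. For the stated $\lambda$, equation \eqref{ode} gives $\rho_d=\rho$. Theorem~\ref{main} then yields $\pi\geq\lambda(W-\rho\Wb)$ at every profile. Taking expectations,
\[
\E\pi\geq\lambda\bigl(h_d(\rho)-\rho\bigr)\Wb=\rho^d\,\Wb .
\]
Conversely, apply Proposition~\ref{hard} to an $M$ with $\sum_{c\in M}\gb_c=\Wb$, taking all $\theta_c$ equal to some $\theta\in(\rho,1)$. For large $K$ the distribution has $\E W\geq\omega$, and every admissible mechanism earns at most $\theta^d\,\Wb+o(1)$. Let $K\to\infty$ and then $\theta\downarrow\rho$.
\end{proof}

\subsection{Contracts of different sizes}

Suppose that the market is not size-consistent. Join two contracts in $C^+$ when they have a common party, and let $D_c$ be the largest size in the connected component of $c$. Run the mechanism with $D_c$ in place of $d_c$. Step 1 is unchanged. Inequality \eqref{profit} holds with $D_c$ in place of $d_c$, because $\sigma_c(t)\geq0$ and $D_c\geq d_c$. Part 2 of Theorem~\ref{main} does not use size-consistency. So in every rich market the value of \eqref{problem} lies between
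\[
\lambda\max_{A\in\F^+}\sum_{c\in A}\rho_{d_c}\gb_c
\qquad\text{and}\qquad
\lambda\max_{A\in\F^+}\sum_{c\in A}\rho_{D_c}\gb_c .
\]

\subsection{Identical goods}

Richness cannot be dropped from Theorem~\ref{main}. When sellers own identical goods, one pair's reports can be used to price the other pairs. The regret per possible trade then falls from $1/2$ toward $1/e$.

\begin{proposition}\label{identical}
Consider unit-demand buyers and unit-supply sellers of identical goods, with values and costs in $[0,1]$. Let $q$ be the number of agents on the shorter side. The minimax regret lies between $q/e$ and $q/e+1-1/e$.
\end{proposition}

\begin{proof}
See the Appendix.
\end{proof}

\section{Conclusion}\label{concl}

In a rich and size-consistent market, minimax regret is the value of a single maximum-weight packing problem. Each contract contributes a fraction of its largest possible gain, and the fraction depends only on its number of parties. A lottery over affine maximizers, indexed by one random number, is optimal. Three questions remain open.
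\begin{itemize}
\item \textbf{Mixed sizes.} If one agent can enter contracts of different sizes, we have only the two bounds of Section~\ref{ext}.
\item \textbf{Markets that are not rich.} Examples are position auctions with one value per bidder, double auctions for identical goods, and auctions with positive lower bounds on values. Part 1 of Theorem~\ref{main} applies to them, but it need not be tight.
\item \textbf{Common priors.} For contracts with several parties, the beliefs in our lower bound need not come from a common prior. We do not determine what a Bayesian designer can gain by assuming one.
\end{itemize}

\section*{Appendix: remaining proofs}

\begin{proof}[Proof of Proposition~\ref{examples}]
Fix $M\in\F^+$.

\emph{Case 1.} For $c=(i,S)\in M$, choose $v_i^*\in\Theta_i$ with $v_i^*(S)=\gb_c$, and put $v_i^0(T)=v_i^*(T\cap S)$. Give every other bidder the zero valuation. Let $y_i(A)=v_i^0(A)$ and $x_c(A)=v_i^0(A)/\gb_c$. Monotonicity gives $x_c\in[0,1]$. The valuation $v_i^0-wy_i=(1-w)v_i^0$ lies in $\Theta_i$. Both inequalities in condition 2 of Definition~\ref{rich} are equalities for every $A$, and $x_c(M)=1$.

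\emph{Case 2.} This is a special case of Case 4.

\emph{Case 3.} Give each seller $j$ the cost $\underline s_j$. Give buyer $i$ the value $b_{ij}$ for good $j$ if $(i,j)\in M$, and the value zero otherwise. For $c=(i,j)\in M$, we have $\gb_c=b_{ij}-\underline s_j$. Set
\[
x_c(A)=\mathbf 1\{c\in A\},\qquad y_i(A)=\gb_cx_c(A),\qquad y_j(A)=\gb_c\mathbf 1\{j\text{ sells in }A\}.
\]
The perturbed value $b_{ij}-w\gb_c$ and the perturbed cost $\underline s_j+w\gb_c$ both lie in $[\underline s_j,b_{ij}]$, so condition 1 holds. Clearly $y_j\geq\gb_cx_c$, with equality at $M$. At $v^0$, each pair in $M$ has gain $\gb_c$, and every other pair $(i,j)$ has gain $-\underline s_j\leq0$. Conditions 2 and 3 follow.

\emph{Case 4.} Put $v^0_{ic}=b_{ic}$ for $c\in M$ and $v^0_{ic}=l_{ic}$ otherwise. For $c\in M$ and $i\in N(c)$, let $x_c(A)=\mathbf 1\{c\in A\}$ and $y_i=\gb_cx_c$. Condition 1 holds because $b_{ic}-l_{ic}\geq\gb_c$. For the same reason, every contract outside $M$ has nonpositive gain at $v^0$. Each contract in $M$ has gain $\gb_c$, so conditions 2 and 3 hold.
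\end{proof}

\begin{proof}[Proof of Proposition~\ref{identical}]
For the lower bound, fix all costs at zero, and fix the values of all but $q$ buyers at zero. Individual rationality prevents the platform from collecting a positive expected payment from any agent whose type has been fixed. Its profit is therefore at most the revenue of an admissible auction of $q$ units to $q$ buyers with values in $[0,1]$, and the efficient surplus is the same in the two problems. By Corollary~\ref{cor}, regret is at least $q/e$.

For the upper bound, order the values as $v_1\geq v_2\geq\cdots$ and the costs as $s_1\leq s_2\leq\cdots$. Draw $r$ with density $1/r$ on $[1/e,1]$, and let $p=p(r)$ be the number of indices $j\leq q$ with $v_j-s_j\geq r$. If $p\geq 2$, the first $p-1$ buyers buy at price $v_p$ and the first $p-1$ sellers sell at price $s_p$. Otherwise nobody trades. This is the trade reduction rule of \cite{McAfee}, applied with the buyers' values lowered by $r$ and with $r$ added back to their price. It is therefore truthful and individually rational.

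The profit at draw $r$ is at least $r(p(r)-1)$. Hence
\[
\pi\ \geq\ \int_{1/e}^1\bigl(p(r)-1\bigr)\,dr
=\sum_{j=1}^q\max\Bigl\{v_j-s_j-\frac1e,\,0\Bigr\}-\Bigl(1-\frac1e\Bigr)
\ \geq\ W-\frac qe-\Bigl(1-\frac1e\Bigr). \qedhere
\]
\end{proof}

\end{document}
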